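# Completeness of the generalizations for the Schouten–Nijenhuis bracket on the Grassmann algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the Grassmann algebra with $n\ge3$ generators we find all coordinate-independent bilinear operations of irreducible tensor fields in which one argument, or the result, is a symmetric or antisymmetric multivector field of any weight. Operations of order higher than one are found without the multivector assumption. For $n=3$ the list contains a second Lie derivative and three series of exceptional brackets.

**Keywords:** Superspaces, Invariant Differential Operators, Lie Superalgebras of Vector Fields

## 1. Introduction

D. V. Soroka and V. A. Soroka [1] extended the Schouten–Nijenhuis bracket to superspace by means of exterior differentials of both parities. Two of their cases live on the Grassmann algebra and start from the Martin bracket [2]. These are an even bracket of antisymmetric multivectors and an odd bracket of symmetric ones. The construction does not tell whether other brackets exist.

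On ordinary manifolds this question was treated by Grozman [3], following Rudakov [4] and Kirillov [5]. On supermanifolds the invariant linear operators are known [6]. For bilinear ones there are partial results [7] (see the review [8]) and results for densities on superstrings [9, 10, 11]. We know of no classification in purely odd dimension $n\ge3$.

Here we determine all first-order operations on the Grassmann algebra that involve a multivector field, the other two tensor types being arbitrary (Theorem 1). We also determine all operations of higher order, for three arbitrary types (Theorem 2). The answer is not a copy of the list in [3], since for $n=3$ there are brackets which appear to be new. First-order operations involving no field of multivector type are not classified.

## 2. Tensor fields and the exterior differential

Let $\theta_1,\dots,\theta_n$, $n\ge3$, generate the complex Grassmann algebra $\Lambda$, and let $g(\cdot)$ denote the Grassmann parity. The matrix units $E_{ab}$ of $\mathfrak{gl}(n)$ act on the space $U$ with basis $e_a=d\theta_a$ and on $U^*$ with the dual basis $u_a$.

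Let $V$ be a finite-dimensional irreducible $\mathfrak{gl}(n)$-module with highest weight $\lambda$. The entries of $\lambda$ are complex, and the differences $\lambda_a-\lambda_{a+1}$ are non-negative integers. Tensor fields of this type form the space $T(V)=T(\lambda)=\Lambda\otimes V$. A vector field $\varphi\,\partial_v$ acts on it by

$$L_{\varphi\partial_v}=\varphi\,\partial_v-(-1)^{g(\varphi)}\sum_b(\partial_b\varphi)E_{bv}.\tag{2.1}$$

"Invariant" means commuting with all the operators (2.1). Elements of $V\subset T(V)$ are called constants.

Put $V[w]=V\otimes\det^{-w}$ for $w\in\mathbb C$. Forms, symmetric multivectors and antisymmetric multivectors of weight $w$ are

$$\Omega^p_w=T(S^pU[w]),\qquad P^p_w=T(S^pU^*[w]),\qquad Q^p_w=T(\Lambda^pU^*[w]).$$

The Berezin integral identifies the dual of $T(V)$ with $T(V^*[1])$. This duality exchanges $\Omega$ and $P$ and preserves the family $Q$. We say that all three families are of *multivector type*.

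The spaces $\Omega^p=\Omega^p_0$ and $\Sigma^p=P^p_1$ are of *de Rham type*. They carry the differentials $d=\sum e_a\partial_a$ and $d=\sum\partial_a\,\partial/\partial u_a$ respectively. Note that $\Sigma^0=\Omega^0_1$.

We use two published results.

**(BL)** [6]. The sequences

$$0\to\mathbb C\to\Omega^0\to\Omega^1\to\cdots,\qquad \cdots\to\Sigma^1\to\Sigma^0\xrightarrow{\int}\mathbb C\to0$$

are exact. The module $T(V)$ is simple unless it is of de Rham type. In that case its only proper nonzero submodule is the kernel of the outgoing arrow. Hence the invariant linear maps between tensor fields are multiples of the identity, of $d$, and of $\int:\Sigma^0\to\Omega^0$.

**(PRV)** [12]. Let $x\in V_1$ be a highest vector of weight $\lambda$, and $y\in V_2$ a lowest vector of weight $\mu$, so that $\mu$ is non-decreasing. Then $x\otimes y$ generates $V_1\otimes V_2$. A vector $f$ of weight $\lambda+\mu$ in a finite-dimensional module is the image of $x\otimes y$ under a homomorphism if and only if $E_{a+1,a}^{\lambda_a-\lambda_{a+1}+1}f=0$ for all $a<n$.

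We keep the notation $x,y,\lambda,\mu$ throughout, and write $\lambda'_a=\lambda_a+1$, $\mu'_a=\mu_a+1$. Exchanging $V_1$ with $V_2$ and reversing the order of the indices exchanges $\lambda$ with $\mu$. We call this symmetry the *mirror*.

Following [5], we identify an invariant operation $B:T(V_1)\times T(V_2)\to T(V)$ with the invariant form

$$\Phi(s_1,s_2,s_3)=\int\bigl(B(s_1,s_2),s_3\bigr),\qquad s_3\in T(V_3),\quad V_3=V^*[1].$$

Any of its three *slots* can be turned into the result. Operations will be listed up to permutations of slots.

As in [4], we evaluate at the origin. Write $T(V_1)\otimes T(V_2)=\Lambda[\xi,\eta]\otimes V_1\otimes V_2$, where $\xi,\eta$ are two copies of $\theta$, and let $B_0=B|_{\theta=0}$. Since $T(V)$ is coinduced, invariant operations correspond exactly to the maps $B_0$ that commute with linear vector fields and vanish on the images of those of higher degree.

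For $m\in\Lambda[\xi,\eta]$ let $\langle m\rangle:V_1\otimes V_2\to V$ be the restriction of $B_0$ to $m\otimes V_1\otimes V_2$. With $D_{bv}=\xi_b\partial^\xi_v+\eta_b\partial^\eta_v$, the linear and quadratic vector fields give

$$E_{bv}\langle m\rangle=\langle m\rangle(E^1_{bv}+E^2_{bv})+\langle D_{bv}m\rangle,\tag{2.2}$$

$$\langle\xi_am\rangle E^1_{bv}-\langle\xi_bm\rangle E^1_{av}+\langle\eta_am\rangle E^2_{bv}-\langle\eta_bm\rangle E^2_{av}+\langle\xi_a\xi_b\partial^\xi_vm+\eta_a\eta_b\partial^\eta_vm\rangle=0.\tag{2.3}$$

By (2.2), $\langle m\rangle$ can be nonzero in only one degree $k$, the *order*. It equals $-n-|V_1|-|V_2|-|V_3|$, where $|V|$ is the sum of the entries of a weight of $V$. Operations of order zero are the homomorphisms $Z:V_1\otimes V_2\to V$. For $k=1$, invariance means (2.2) together with (2.3) for $m=1$.

We say that $\Phi$ *kills constants* in a slot if it vanishes whenever that argument is constant.

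**Lemma.** *Suppose $\Phi\ne0$ has order $k\le2$ and kills constants in the first slot. Then this slot is of de Rham type and $\Phi=\Phi'(ds_1,s_2,s_3)$ with $\Phi'$ invariant. If $k=3$ and $\Phi$ kills constants in the first two slots, neither of which is $\Sigma^0$, then $\Phi=\Phi'(ds_1,ds_2,s_3)$ with $\Phi'$ invariant.*

*Proof.* The fields $s_1$ annihilated by $\Phi$ form a proper nonzero submodule, so (BL) applies. If the slot is $\Sigma^0$, then $\Phi$ contains the factor $\int s_1$ and $k\ge n\ge3$. Otherwise $B_0$ factors through $d$, in one or both arguments, and gives a map $B_0'$ defined on exact forms.

Extend $B'_0$ by zero on a $\mathfrak{gl}(n)$-invariant graded complement. Its order is at most one, so it remains to check that it vanishes on the images of constants under quadratic fields. This holds because constants are exact. ∎

## 3. Generalizations of the Schouten–Nijenhuis bracket

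Put $A_a=\langle\xi_a\rangle$ and $C_a=\langle\eta_a\rangle$. A first-order operation has the form

$$B(s_1,s_2)=\sum_a\Bigl[A_a(\partial_as_1,s_2)+(-1)^{g(s_1)}C_a(s_1,\partial_as_2)\Bigr],$$

with $A$ and $C$ equivariant in the sense of (2.2). It is invariant exactly when

$$A_aE^1_{bv}-A_bE^1_{av}+C_aE^2_{bv}-C_bE^2_{av}=0.\tag{3.1}$$

### 3.1 Particular cases

Items 1–5 are the odd counterparts of operators listed in [3].

**1.** The forms $\int Z(ds_1,s_2,s_3)$, where $s_1$ is of de Rham type and $Z$ has order zero. We call them, their permutations and their linear combinations *elementary*. By the Lemma, $B$ is elementary if $C=0$, $A=0$ or $A=C$, since $\Phi$ then kills constants in the first, second or third slot.

**2.** The Lie derivative $P^1_0\times T(V)\to T(V)$.

**3.** The even bracket $Q^p_0\times Q^q_0\to Q^{p+q-1}_0$, which is case 3 in Section 3.1 of [1].

**4.** The odd bracket with weights, $P^p_w\times P^q_{w'}\to P^{p+q-1}_{w+w'}$, where $p,q\ge1$. Write $f_a=\partial f/\partial u_a$. By the Pieri rule,

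$$A_a(f,h)=k_1f_ah+k_2fh_a,\qquad C_a(f,h)=k_3f_ah+k_4fh_a.$$

Since $E^1_{bv}=-u_v\,\partial/\partial u_b-w\delta_{bv}$, equation (3.1) reads

$$k_2=k_3,\qquad (1-w)k_1=w'k_3,\qquad (1-w')k_4=wk_2.$$

A solution is

$$k_1=w'(1-w'),\qquad k_2=k_3=(1-w)(1-w'),\qquad k_4=w(1-w).\tag{3.2}$$

It is unique up to a factor unless $(w,w')$ is $(1,0)$, $(0,1)$ or $(1,1)$. If one of $w,w',w+w'$ equals $1$, all solutions are elementary. For $w=w'=0$ we recover case 4 in Section 3.1 of [1].

**5.** The operation $\Omega^p_w\times\Omega^q_{w'}\to\Omega^{p+q+1}_{w+w'}$. Here $A_a=k_1e_afh$ and $C_a=k_2e_afh$, and (3.1) reads $wk_1+w'k_2=0$. We denote by $\Phi_5$ the form with $(k_1,k_2)=(w',-w)$. If one of $w,w',w+w'$ vanishes, all solutions are elementary.

**6.** For $n\ge4$ and $p\ge1$, the Christoffel operation

$$T(p,0,\dots,0,-1)\times T(1,1,0,\dots,0)\to T(p+1,1,0,\dots,0).$$

Let $K=\sum K^vu_v$ be a traceless vector-valued $p$-form and let $G_{vl}=-G_{lv}$. The operation is the projection to the non-symmetric part of

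$$\sum_{a,v,l}\Bigl[e_a(\partial_aK^v)G_{vl}+\tfrac12(-1)^{g(K)}e_aK^v(\partial_aG_{vl}-\partial_vG_{al}-\partial_lG_{av})\Bigr]\otimes e_l.$$

The first term contributes $-\sum_l(e_aK^b-e_bK^a)G_{vl}\otimes e_l$ to (3.1). The second term contributes the opposite, and its other contributions cancel in pairs. The projection is nonzero, as one sees by applying $A_1$ to $K=e_1^pu_n$ and $G=e_n\wedge e_2$.

On a manifold the analogous expression is the Levi-Civita exterior differential of $K$ with its index lowered. For $p=1$ it occurs among the operators of Yano–Ako type [13, 14]. We have not found it in the list of [3], on which nothing below relies.

**7.** For $n=3$ and *every* $\lambda$, a second Lie derivative

$$T(1,1,0)\times T(\lambda)\to T(\lambda_1+1,\lambda_2+1,\lambda_3+1).$$

The first argument is a vector density $X=\sum X^vu_v\in P^1_{-1}$. Put

$$\mathcal D_Xs=\sum_{a,v}\Bigl[(\partial_aX^v)M_{av}s+(-1)^{g(X)}X^v(E_{av}+\delta_{av})\partial_as\Bigr],\tag{3.3}$$

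and let $\Delta^{ab}_{vl}=(E_{av}+\delta_{av})E_{bl}-(E_{bv}+\delta_{bv})E_{al}$. Equation (3.1) becomes

$$\Delta^{ab}_{vl}=\delta_{bv}M_{al}-\delta_{bl}M_{av}-\delta_{av}M_{bl}+\delta_{al}M_{bv}.$$

The commutation relations show that $\Delta$ is antisymmetric in both pairs of indices. For $n=3$ such a tensor has nine components, and the right side is an injective function of $M$, because its contraction over $b=l$ is $-M_{av}-\delta_{av}\sum_bM_{bb}$. So there is exactly one solution:

$$M_{av}=-R_{av}+\tfrac14\delta_{av}\sum_bR_{bb},\qquad R_{av}=\sum_b\Delta^{ab}_{vb}.$$

The mechanism is the same as the vanishing of the Weyl tensor in three dimensions.

**8.** For $n=3$, three series of brackets:

$$T(N,N,0)\times T(p,q,0)\to T(p+N,q+N,1),\qquad N\ge2,\quad p>q\ge1;\tag{3.4}$$

$$T(N,N,0)\times T(p-1,-1,-q-N)\to T(p+N-1,0,-q),\qquad N\ge2,\quad p,q\ge1;\tag{3.5}$$

$$T(p+N,p,0)\times T(q+N,q,0)\to T(p+q+N,p+q+N,1),\qquad N,p,q\ge1.\tag{3.6}$$

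Each exists and is unique up to a factor, as Section 4 shows. Here $T(N,N,0)=P^N_{-N}$, and the result in (3.6) is also a symmetric multivector.

**Theorem 1.** *Let $n\ge3$ and let at least one slot be of multivector type. Every invariant operation of first order is a linear combination of the operations 1–8, up to permutations of slots.*

## 4. Completeness of the list

Permute the slots so that $V$ is one of

$$S^rU\otimes{\det}^c\ \ (r\ge0),\qquad S^rU^*\otimes{\det}^{c-1}\ \ (r\ge1),\qquad\Lambda^rU\otimes{\det}^c\ \ (2\le r\le n-2).$$

All weight spaces of $V$ are one-dimensional. In this section $A_a$ and $C_a$ denote the values on $x\otimes y$. They have weight $\lambda+\mu+\varepsilon_a$.

By (PRV) it suffices to impose (3.1) on $x\otimes y$. Each $E_{bv}$ with $b\ne v$ annihilates $x$ or $y$, so (2.2) moves it to $V$. For $a<b$ we obtain

$$E_{bv}A_a=E_{av}A_b\ \ (v<a),\qquad E_{bv}A_a=E_{av}C_b\ \ (a<v<b),\qquad E_{bv}C_a=E_{av}C_b\ \ (v>b),\tag{4.1}$$

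$$E_{ba}A_a=\lambda'_aA_b+\mu_aC_b,\qquad E_{ab}C_b=\lambda_bA_a+\mu'_bC_a.\tag{4.2}$$

Conversely, a solution defines an operation if $\sum u_a\otimes A_a$ and $\sum u_a\otimes C_a$ satisfy the condition in (PRV). An index $v$ with $1<v<n$ is called *interior*.

For the first two kinds of $V$ we use monomials, and put $\gamma_a=\beta_a-\alpha_a$:

- For $S^rU\otimes\det^c$, let $\kappa_a=\lambda_a+\mu_a-c$ and $(A_a,C_a)=(\alpha_a,\beta_a)\,e_ae^\kappa$.
- For $S^rU^*\otimes\det^{c-1}$, let $\kappa_a=c-1-\lambda_a-\mu_a$ and $(A_a,C_a)=(\alpha_a,\beta_a)\,\partial u^\kappa/\partial u_a$.

In both situations (4.2) becomes

$$\mathrm I_{ab}:\ (\lambda'_a+\mu_a-c)\alpha_a=\lambda'_a\alpha_b+\mu_a\beta_b,\qquad
\mathrm{II}_{ab}:\ (\lambda_b+\mu'_b-c)\beta_b=\lambda_b\alpha_a+\mu'_b\beta_a.$$

In the second situation $\mathrm I_{ab}$ is imposed only if $\kappa_b>0$, and $\mathrm{II}_{ab}$ only if $\kappa_a>0$.

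Two rules will close most cases.

**Rule A.** *If all $\beta_a$ equal one number $\beta$ and $c\beta=0$, then $B$ is elementary. The same holds for $\alpha$.* Indeed, $\sum u_a\otimes C_a$ then lies in the summand $S^{r-1}U$, respectively $S^{r+1}U^*$, of $U^*\otimes V$, up to the twist. So $C_a=e_aZ$, respectively $C_a=\partial Z/\partial u_a$, for a homomorphism $Z$. Either $C=0$, or $c=0$ and subtracting $d\circ Z$ makes $C=0$.

**Rule B.** *Suppose all slots are of type $\Omega$ or $P$, and for interior $v$ the sum $\lambda_v+\mu_v$ is the interior entry of the highest weight of $V$. Then $B$ belongs to items 1, 4, 5.* Indeed, the three weights $w$ then add up to $1$. Order one leaves only the triples $(\Omega^p,\Omega^q,P^{p+q+1})$ and $(P^p,P^q,\Omega^{p+q-1})$, for which (3.1) was solved above.

### 4.1 Particular cases

**1. Only one index $a$ has $(A_a,C_a)\ne0$.** Write $(A_a,C_a)=(\alpha,\beta)e$. We may assume that $\alpha$, $\beta$ and $\gamma=\beta-\alpha$ are nonzero.

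By (4.1), $e$ is annihilated by all $E_{bv}$ with $a,b,v$ distinct. So $V$ is not of the third kind, and for $b\ne a$ the sum $\lambda_b+\mu_b$ equals the interior entry $c_0$ of the highest weight of $V$. By (4.2),

$$\lambda'_b\gamma=(c_0+1)\beta\quad(b<a),\qquad\lambda_b\gamma=(c_0+1)\beta\quad(b>a).$$

Since $\lambda$ is non-increasing, $a=1$ or $a=n$, and Rule B applies.

In cases 2–5 we have $V=S^rU\otimes\det^c$, and case 1 lets us assume that all $\kappa_a\ge0$. Equations (4.1) then say the following. If $\kappa_v>0$, then $\alpha_b$ is constant for $b>v$, $\beta_a$ is constant for $a<v$, and $\alpha_a=\beta_b$ for $a<v<b$.

**2. $\kappa_v=N-1>0$ for an interior $v$.** For $a<v<b$ put

$$\alpha_a=\beta_b=t,\quad\alpha_b=t+\sigma,\quad\beta_a=t+\tau,\quad\alpha_v=t+\sigma_0,\quad\beta_v=t+\tau_0.$$

The equations for the pairs $ab$, $av$, $vb$ become

$$\lambda'_a\sigma=\mu'_b\tau=-ct,\tag{4.3}$$

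$$N\sigma_0=(\lambda_v-\lambda_a)\sigma,\qquad N\tau_0=(\mu_v-\mu_b)\tau,$$

$$\lambda'_a(\sigma_0-\sigma)+\mu_a\tau_0=0,\qquad\lambda_b\sigma_0+\mu'_b(\tau_0-\tau)=0.$$

If $\sigma\tau=0$, Rule A applies, so let $\sigma\tau\ne0$. For $v\ge3$, equation $\mathrm I_{12}$ gives $\mu_1\tau=-ct$, so $\mu_1=\mu_n+1$, which is impossible. By the mirror, $v=2$ and $n=3$.

Put $p=\lambda_1-\lambda_2$, $q=\mu_3-\mu_2$ and $h=-ct$. Since $\sigma_0\ne\sigma$ and $\tau_0\ne\tau$, we have $\kappa_1=\kappa_3=0$. The last two equations are

$$(p+N)h+q\mu_1\tau=0,\qquad(q+N)h+p\lambda_3\sigma=0.$$

Suppose $h=0$. Then $\lambda_1=\mu_3=-1$, so $\mu_1\lambda_3\ne0$ and $p=q=0$. Further $c=-N-1\ne0$, so $t=0$. The pairs $(A,0)$ and $(0,C)$ now solve the system separately, and $B$ is elementary.

Suppose $h\ne0$. Dividing by $h$ gives

$$(p+N)\mu'_3+q(c+1-\lambda'_1)=0,\qquad(q+N)\lambda'_1+p(c+1-\mu'_3)=0.$$

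Since $\lambda'_1+\mu'_3=N+c+1+p+q$, the sum of these is $(N+c+1)(N+p+q)=0$. Hence $c=-N-1$, and then $\mu'_3=q$, $\lambda'_1=p$, with $p,q\ge1$. These are the weights of (3.5). The solution is, up to a factor,

$$t=pq,\quad\sigma=(N+1)q,\quad\tau=(N+1)p,\quad\sigma_0=\tau_0=-(N+1)pq/N.$$

The vectors $u_a\otimes e_ae_2^{N-1}$ are annihilated by $E_{21}^2$ and $E_{32}^{N+1}$. As $\lambda_1-\lambda_2\ge1$ and $\lambda_2-\lambda_3\ge N$, the bracket exists.

**3. The interior $\kappa_v$ vanish and $\kappa_1,\kappa_n>0$.** Now $\alpha_b=\alpha$ for $b>1$ and $\beta_a=\beta$ for $a<n$. Put $\alpha_1=\alpha+\sigma$, $\beta_n=\beta+\tau$ and $\gamma=\beta-\alpha$. For interior $b$, the pairs $1b$, $bn$, $1n$ give

$$\mu_1\tau=\lambda_n\sigma=0,\qquad\lambda_b\sigma=\mu_b\tau=-(\lambda_b\alpha+\mu_b\beta)=:h,$$

$$(\kappa_1+1)\sigma=-h-(\mu_b-\mu_1)\gamma,\qquad(\kappa_n+1)\tau=-h+(\lambda_b-\lambda_n)\gamma.$$

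Suppose $\sigma\tau\ne0$. Then $\mu_1=\lambda_n=0$, so $\lambda_b,\mu_b\ge0$. Multiply the last two equations by $\lambda_b$ and $\mu_b$ and add them. This gives $(\kappa_1+\kappa_n+2+\lambda_b+\mu_b)h=0$. Hence $h=\lambda_b=\mu_b=0$ and then $\sigma=0$, a contradiction.

By the mirror let $\tau=0$, so that $h=0$. If $\sigma\ne0$, then $\lambda_b=0$ and $c\beta=0$, and Rule A applies. If $\sigma=0$, then either $A=C$, or $\mu_b=\mu_1$ and $\lambda_b=\lambda_n$ for all interior $b$, and Rule B applies.

**4. $\kappa=(0,\dots,0,N-1)$ with $N\ge2$, or its mirror image.** Here $\beta_a=\beta$ for $a<n$. Put $\beta_n=\beta+\tau$ and $\rho=\beta-\alpha_n-c\beta_n$. For $a<n$, equations $\mathrm I_{an}$ and $\mathrm{II}_{an}$ give

$$\gamma_a=\lambda_a\gamma_n+\rho,\qquad N\tau=c\beta-\lambda_n\gamma_a.$$

For $a<b<n$, equations $\mathrm I_{ab}$ and $\mathrm{II}_{ab}$ give

$$\lambda_b\gamma_a=c\beta,\qquad\lambda'_a\gamma_b=\lambda'_b\gamma_a.$$

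If $\gamma_1=\dots=\gamma_{n-1}$, then Rule A applies when this value is zero, and Rule B when it is not.

Otherwise $\gamma_n\ne0$, $\lambda_1\ne\lambda_{n-1}$, $\lambda_n=0$ and $N\tau=c\beta$. The last displayed equation gives $\rho=\gamma_n$, that is, $(c+N+1)\tau=0$. If $\tau=0$, Rule A applies.

So let $c=-N-1$. Then $\lambda'_a\lambda_b\gamma_n=c\beta\ne0$ for all $a<b<n$. For $n\ge4$ this forces $\lambda_1=\lambda_{n-1}$, which was excluded. For $n=3$ we get $\lambda=(p,q,0)$ with $p>q\ge1$, the weights of (3.4). The solution is, up to a factor,

$$\gamma_a=\lambda'_a,\qquad\beta_1=\beta_2=-\frac{(p+1)q}{N+1},\qquad\beta_3=\frac{(p+1)q}{N(N+1)}.$$

The vectors $u_a\otimes e_ae_3^{N-1}$ are annihilated by $E_{21}^2$ and $E_{32}^2$, so the bracket exists.

**5. $\kappa=0$.** By Rule B we may assume $\lambda_1>\lambda_{n-1}$ and $\lambda_2>\lambda_n$. The equations are

$$\alpha_a=\alpha_b+c\beta_b-\lambda_a\gamma_b,\qquad\beta_b=\beta_a+c\beta_a-\lambda_b\gamma_a\qquad(a<b).$$

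For $a<b<l$ they imply

$$\alpha_a-\alpha_b=(\lambda_b-\lambda_a)\gamma_l,\qquad\beta_l-\beta_b=(\lambda_b-\lambda_l)\gamma_a.\tag{4.4}$$

Comparing the expressions for $c\beta_b$ in $\mathrm I_{ab}$ and $\mathrm{II}_{bl}$ gives

$$(\lambda_a-\lambda_l)\gamma_b=(\lambda_a-\lambda_b)\gamma_l+(\lambda_b-\lambda_l)\gamma_a.$$

So $\gamma_b=\sigma\lambda_b+\tau$ for all $b$, with constants $\sigma,\tau$. The difference $\mathrm{II}_{ab}-\mathrm I_{ab}$ is then

$$(c+2)(\beta_b-\beta_a)=(\lambda_a-\lambda_b)(\tau-\sigma).$$

Combine this with (4.4) for the triples $(1,2,n)$ and $(1,n-1,n)$:

$$(c+2)\gamma_1=\tau-\sigma=(c+2)(\gamma_n-\sigma).$$

Therefore $(c+2)(\lambda_1-\lambda_n+1)\sigma=0$.

If $c\ne-2$, then $\sigma=0$ and $(c+1)\tau=0$. Either $A=C$, or $c=-1$ and $V_3=U^*$. In the latter case there are no nonzero solutions with $A=C$, so $B$ is determined by $\tau$ and is the Lie derivative.

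If $c=-2$, then $\tau=\sigma$, which we may take nonzero, and $\beta_a+\beta_b=-\sigma\lambda'_a\lambda_b$ for $a<b$. Any four indices $a<b<l<l'$ would give

$$(\lambda_b-\lambda_l)(\lambda'_a-\lambda_{l'})=0=(\lambda_a-\lambda_b)(\lambda_l-\lambda_{l'}).$$

This contradicts our assumption on $\lambda$. So $n=3$, the solution is determined by $\sigma$, and it is (3.3).

**6. $V=S^rU^*\otimes\det^{c-1}$.** Let $S=\{a:\kappa_a>0\}$. By case 1 we may assume $|S|\ge2$. For $a<b$ in $S$, equations (4.1) say

$$\alpha_a=\alpha_b\ \text{ if }a>1,\qquad\beta_a=\beta_b\ \text{ if }b<n,\qquad\alpha_a=\beta_b\ \text{ if }b>a+1.\tag{4.5}$$

Now take $a=\min S$ and $b=\max S$.

Suppose $b=a+1$. By the mirror let $b<n$, so $\beta_a=\beta_b=\beta$. Equations $\mathrm{II}_{an}$ and $\mathrm{II}_{bn}$ give $\lambda_n\gamma_a=\lambda_n\gamma_b=c\beta$. Unless Rule A applies, this number is nonzero and $\alpha_a=\alpha_b$. Then $\mathrm I_{ab}$ gives $\mu_a=\mu_n+1$, which is impossible.

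Suppose $b>a+1$. Put $\alpha_a=\beta_b=t$, $\alpha_b=t+\sigma$ and $\beta_a=t+\tau$. Then (4.3) holds, and $\alpha_v=\alpha_b$, $\beta_v=\beta_a$ for the other $v\in S$. By Rule A we may assume $\sigma\tau\ne0$, so (4.5) gives $a=1$ and $b=n$. For interior $v$, equations $\mathrm I_{vn}$ and $\mathrm{II}_{1v}$ give

$$\lambda_1-\lambda_v=\kappa_v=\mu_n-\mu_v.$$

If all these numbers vanish, Rule B applies. If $\kappa_v=N>0$, then (4.5) forces $v=2$ and $n=3$, and the remaining equations $\mathrm I_{12}$, $\mathrm{II}_{23}$ give $\mu_1=\lambda_3=0$. Thus

$$\lambda=(p+N,p,0),\quad\mu=(0,q,q+N),\quad\kappa=(q,N,p),\quad c=p+q+N+1.$$

These are the weights of (3.6), and (4.3) determines the solution from $t$. The vectors $u_a\otimes\partial u^\kappa/\partial u_a$ are annihilated by $E_{21}^{N+1}$ and $E_{32}^{p+1}$, so the bracket exists. For example, $p=q=N=1$ gives $\alpha=(3,-1,-1)$ and $\beta=(-1,-1,3)$.

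**7. $V=\Lambda^rU\otimes\det^c$ with $2\le r\le n-2$.** By case 1 we may assume that $\lambda_a+\mu_a$ equals $c+1$ on a set $S$ of $r-1\ge1$ indices, and $c$ on its complement $S'$. The set $S'$ has at least three elements. For $a\in S'$ put $(A_a,C_a)=(\alpha_a,\beta_a)\,e_a\wedge e^S$. For $v\in S$ and $a<b$ in $S'$, equations (4.1) say

$$\alpha_a+\alpha_b=0\ \ (v<a),\qquad\alpha_a+\beta_b=0\ \ (a<v<b),\qquad\beta_a+\beta_b=0\ \ (v>b).\tag{4.6}$$

If $1\in S$ then $A=0$, and if $n\in S$ then $C=0$. So let $1,n\in S'$. By the mirror, assume that at least two elements of $S'$ exceed $v=\min S$.

For $a<v<b<l$ with $b,l\in S'$ we have $\alpha_a=t$, $\beta_b=\beta_l=-t$ and $\alpha_l=-\alpha_b$. Equations (4.2) for the pairs $vb$, $vl$, $ab$, $al$, $bl$ imply

$$\mu_vt=\mu'_at=\lambda'_v\alpha_b=0,\qquad(\lambda_b+2)\alpha_b=-\mu_bt,\qquad\lambda_l\alpha_b=\mu_lt.$$

If $t=0$, then $\alpha_b\ne0$ would give $\lambda_b=-2$ and $\lambda_l=0$, which is impossible. So $A=0$. Let therefore $t\ne0$. Then $\mu_v=0$ and $\mu_a=-1$, and the pair $av$ gives $\beta_a=-(c+1)t$.

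Suppose $\alpha_b=0$ for all $b>v$ in $S'$. Then $\mu=(-1,\dots,-1,0,\dots,0)$ with $v-1$ entries $-1$. For $v=2$ we get $V_2=U^*$ and $V_1=V$, the weights of item 2. For $v>2$, equation (4.6) gives $c=-1$, the weights of item 3.

Suppose some $\alpha_b\ne0$. Then exactly two elements $b<n$ of $S'$ exceed $v$. Further $\lambda'_v=0$, so $c=-2$ and $\beta_a=t$, and (4.6) gives $v=2$. With $p=\mu_n$, a non-negative integer, we have $\alpha_b=-pt/(p+2)\ne t$. Hence $p\ge1$ and $\mu_b=0$. By (4.6) no element of $S$ lies between $b$ and $n$. Thus

$$\mu=(-1,0,\dots,0,p),\qquad\lambda=(-1,\dots,-1,-2,-2-p),\qquad V_3=\Lambda^2U,$$

which are the weights of item 6.

In each of these three outcomes the solution is determined by $t$, so it is the listed operation. This completes the proof of Theorem 1. ∎

We record a consequence. If a slot is of de Rham type, take it as the result. Then $c=0$ or $r=0$, and the cases above end only in elementary operations or in Rule B. By items 4 and 5:

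**(∗)** *A first-order operation with a slot of de Rham type is elementary, or is a multiple of $\Phi_5$ with an argument in $\Omega^0_1=\Sigma^0$.*

## 5. Operations of higher order

In this section the three irreducible types are arbitrary.

**Theorem 2.** *For $n\ge3$, every invariant form of order at least two is, up to permutations of slots, a linear combination of the following:*

*(a) $\int Z(ds_1,ds_2,s_3)$, of order 2;*

*(b) $\Phi_5(ds_1,s_2,s_3)$ with $s_1\in\Sigma^1$, of order 2;*

*(c) $\Phi_5(ds_1,ds_2,s_3)$ with $s_1,s_2\in\Sigma^1$ and $s_3\in P^1_{-1}$, of order 3;*

*(d) $\int s_1\cdot\int(s_2,s_3)$, $\ \int s_1\cdot\int(ds_2,s_3)$ and $\int s_1\cdot\int s_2\cdot\int s_3$, of orders $n$, $n+1$ and $2n$.*

The forms (a)–(c) have counterparts in [3].

The proof rests on one algebraic identity. Put $\tilde E_{bv}=E_{bv}+\delta_{bv}$ and $\zeta_a=\xi_a-\eta_a$. Formula (2.1) can be written as

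$$(-1)^{g(\varphi)}L_{\varphi\partial_v}=\partial_v\circ\varphi-\sum_b(\partial_b\varphi)\tilde E_{bv}.$$

So for any polynomial $\varphi(\theta)$ with $\varphi(0)=0$ and with coefficients in $\Lambda[\xi,\eta]$ written on the right, invariance gives

$$\bigl\langle\partial^\xi_v(\varphi(\xi))+\partial^\eta_v(\varphi(\eta))\bigr\rangle=\sum_b\Bigl[\langle(\partial_b\varphi)(\xi)\rangle\tilde E^1_{bv}+\langle(\partial_b\varphi)(\eta)\rangle\tilde E^2_{bv}-E_{bv}\langle(\partial_b\varphi)(0)\rangle\Bigr].$$

Choose $\varphi=(\theta_a-\xi_a)(\theta_b-\eta_b)\theta_l\,m$, which vanishes at $\xi$, $\eta$ and $0$. Then

$$\langle\zeta_b\xi_lm\rangle\tilde E^1_{av}+\langle\zeta_a\eta_lm\rangle\tilde E^2_{bv}=E_{lv}\langle\xi_a\eta_bm\rangle.\tag{5.1}$$

Assume until case 5 that $\Phi\ne0$, $k\ge2$ and no slot is $\Sigma^0$. Some slot has a highest weight whose first entry is not $-1$, since otherwise the formula for the order would give $k>2n$. Make it the third slot.

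The highest weight of $V$ then has a nonzero last entry. This entry is the eigenvalue of $E_{nn}$ on the vectors annihilated by all $E_{ln}$ with $l<n$. Hence no nonzero vector of $V$ is annihilated by a whole column $E_{1v},\dots,E_{nv}$.

Put $i=\min\{a:\lambda'_a\ne0\}$ and $j=\max\{b:\mu'_b\ne0\}$. Then

$$\tilde E_{av}x=0\ \text{ if }a<v\text{ or }a<i,\qquad\tilde E_{bv}y=0\ \text{ if }b>v\text{ or }b>j.\tag{5.2}$$

Write $[m]=\langle m\rangle(x\otimes y)$. If $[\,\cdot\,]$ vanishes on a $\mathfrak{gl}(n)$-invariant space of polynomials, so does $\langle\,\cdot\,\rangle$, by (PRV). The statements $X_b=0$, $Y_a=0$, $Z_{ab}=0$ will mean, respectively, that $[\zeta_b\xi_lm]$, $[\zeta_a\eta_lm]$, $[\xi_a\eta_bm]$ vanish for all $l$ and $m$. If all three families vanish, then $B=0$.

Applying (5.1) to $x\otimes y$ gives three implications.

- **(F1)** If $\tilde E_{av}x=0$ and $\tilde E_{bv}y=0$ for some $v$, then $Z_{ab}=0$.
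- **(F2)** If $X_b=0$ and $b>1$, then $Z_{ab}=0$ for all $a$. Take $v=1$, and for $a>1$ use (2.2) and $D_{a1}\zeta_b=0$. By the mirror, if $Y_a=0$ and $a<n$, then $Z_{ab}=0$ for all $b$.
- **(F3)** If $Z_{ib}=0$ and $b>\min(i,j)$, then $X_b=0$. Take $a=v=i$. By the mirror, if $Z_{aj}=0$ and $a<\max(i,j)$, then $Y_a=0$.

### 5.1 Particular cases

The mirror replaces $(i,j)$ by $(n+1-j,n+1-i)$. So the first three cases below cover all pairs $(i,j)$.

**1. $i=1$ and $j\ge3$.** By (F1) with $v=2$, $Z_{1j}=0$. Hence $Y_1=0$, then $Z_{1b}=0$ for all $b$, and then $X_b=0$ for $b>1$. Equation (5.1) with $a=b=v=1$ gives $X_1=0$ as well. So its first term vanishes identically.

By (F2), $Z_{aj}=0$ for all $a$. Taking $b=v=j$ in (5.1) gives $Y_a=0$ for all $a$, and then all $Z_{ab}=0$. So this case does not occur.

**2. $i<n$ and $j<n$.** For $b>j$, (F1) with $v=n$ gives $Z_{ib}=0$. By (F3) and (F2), $X_b=0$ and $Z_{ab}=0$ for all $a$. Therefore

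$$[\xi_b\xi_lm]=[\xi_a\eta_bm]=0\qquad(b>j).\tag{5.3}$$

In (2.3) take $b=v=n$, $a<n$, and a monomial $m$ of degree $k-1$ in $\xi_1,\dots,\xi_j$. By (2.2) and (5.3) the result is $\lambda_n[\xi_am]+\mu'_n[\eta_am]=0$, and $\mu'_n=0$. So if $\lambda_n\ne0$ or $k>j$, then $\langle\,\cdot\,\rangle$ vanishes on all monomials in $\xi$ alone. This means that $\Phi$ kills constants in the second slot.

Suppose that it does. By (BL), and since $j<n$, that slot is $\Sigma^q$ and $j=1$. If $k\ge3$, then (5.3) makes $\langle\,\cdot\,\rangle$ vanish on every monomial containing some $\xi_a$. Equation (5.1) with $b=v=1$ then gives $B=0$. So $k=2$.

Suppose that it does not. Then $\lambda_n=0$ and $k\le j$. Hence $i=1$, and case 1 gives $k=j=2$. As $\lambda_1\ne-1$, we may exchange the first and third slots and repeat the argument. It shows that the highest weight of $V_3$ also ends in $0$.

Thus all weights of $V_1$ and $V_3$ have non-negative entries. Regard $\Phi$ as an operation $T(V_1)\times T(V_3)\to T(\nu_1,\nu_2,0,\dots,0)$, and let $\pi$ be the coordinate along the highest vector of the result.

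For weight vectors $x',z'$, the number $\pi\langle\xi_a\xi_b\rangle(x'\otimes z')$ can be nonzero only if $\{a,b\}=\{1,2\}$ and both weights end in $0$. Then $E_{1n}$ and $E_{2n}$ annihilate $x'$ and $z'$. Equation (2.3) with $(a,b,v)=(1,2,n)$ and $m=\xi_n$ shows that the number is zero. Since $\pi$ generates the dual module, $\langle\xi_a\xi_b\rangle=0$. So $\Phi$ kills constants in the slot $T(V_3)$.

In both alternatives $k=2$ and $\Phi$ kills constants in some slot.

**3. $i=n$ and $j=1$.** The first two slots are $\Sigma^p$ and $\Sigma^q$ with $p,q\ge1$. Let $k\ge3$. By (F1), $Z_{ab}=0$ for $a<n$ and $b>1$. Equation (5.1) with $a=v=n$ and $b>1$ reads

$$\lambda'_n[\zeta_b\xi_lm]=E_{ln}[\xi_n\eta_bm].$$

If $m$ contains some $\xi_a$ with $a<n$, it follows that $[\xi_b\xi_lm]=0$. Every monomial with three factors $\xi$ can be written in this form. By the mirror, monomials with three factors $\eta$ vanish too.

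A monomial with two factors of each kind contains some $\xi_a\eta_b$ with $a<n$ and $b>1$, so it also vanishes. Hence $k=3$, and $\Phi$ kills constants in both slots.

**4. Forms with no slot $\Sigma^0$.** Let $k=3$. By the Lemma, $\Phi=\Phi'(ds_1,ds_2,s_3)$ with $\Phi'$ of first order, and (∗) applies to $\Phi'$.

Elementary forms with $d$ in the first or second slot contribute zero. There are none with $d$ in the third slot. Indeed, such a form would need a zero-order form on two spaces $\Sigma$ and a third space of de Rham type, and comparing the entries of the weights excludes this. There remains $\Phi_5$ with both arguments in $\Sigma^0$, which gives (c).

Let $k=2$. In case 3, the form $\Phi(ds,s_2,s_3)$ with $s\in\Sigma^{p+1}$ has order three. It vanishes, because $\Sigma^{p+1}$ is not a slot of (c). So in every case $\Phi$ kills constants in some slot. The Lemma and (∗) give (a) and (b).

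**5. Forms with a slot $\Sigma^0$.** We use induction on the number of such slots. Let the first slot be $\Sigma^0$. The form $\Phi(ds,s_2,s_3)$ with $s\in\Sigma^1$ has order at least three and fewer such slots. So it is a combination of the forms (c) and (d). As it vanishes on closed $s$, it is a multiple of (c), or of $\int s_2\cdot\int(ds,s_3)$ up to a permutation.

Subtract from $\Phi$ the corresponding multiple of (b), or of $\int s_2\cdot\int(s_1,s_3)$. The remainder vanishes on $d\Sigma^1$, so it equals $\int s_1\cdot\Psi(s_2,s_3)$ with $\Psi$ invariant. By (BL) it belongs to (d). This proves Theorem 2. ∎

## 6. The differential analog of the special Yang–Baxter equations

For the Martin bracket, the equations of Section 4 of [1] state that a bivector, obtained from a covariant tensor by raising its indices, has zero bracket with itself. Theorem 1 determines all natural equations of this form.

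Let $S\in P^2_w$ have even coefficients. By item 4 of Section 3.1, the invariant operations $P^2_w\times P^2_w\to P^3_{2w}$ give exactly one equation for each $w$:

$$(1-w)\sum_a\frac{\partial S}{\partial u_a}\,\partial_aS+w\,S\sum_a\partial_a\frac{\partial S}{\partial u_a}=0.$$

At $w=0$ this is case 3 in Section 4.1 of [1]. For antisymmetric bivectors and $n\ge5$, Theorem 1 shows that an operation $Q^2_w\times Q^2_w\to Q^3_{2w}$ exists only for $w=0$, and is then unique up to a factor. So the equation of case 6b in [1] has no analog with nonzero weight in these dimensions.

## 7. Conclusion

We have found every invariant bilinear operation on the Grassmann algebra with $n\ge3$ generators that involves a field of multivector type or has order at least two. For $n\ge4$, the two brackets of [1] are accompanied in first order only by their relatives in items 1, 2, 4, 5 and by the Christoffel operation. For $n=3$ there are also the second Lie derivative (3.3) and the series (3.4)–(3.6). Apart from products of Berezin integrals, the order never exceeds three.

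First-order operations in which no slot is of multivector type remain to be classified. The Frölicher–Nijenhuis bracket is an example of one. We have not treated $n\le2$ or superspaces with even coordinates.
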